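\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{THM}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbT}{\mathbb T}
\newcommand{\e}{\varepsilon}
\newcommand{\rs}{\restriction}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Binary shifts up to cocycle conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Completing work of Bures, Yin, Powers and Price, we classify the binary shifts of the hyperfinite II$_1$ factor up to cocycle conjugacy. For every finite $k\geq 2$ there are exactly $2^{k-2}$ classes of commutant index $k$, and the continuum many binary shifts of infinite commutant index form a single class. The classification extends to endomorphisms given by canonical commutation relations (CCR) over any field of prime order.
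\end{abstract}

\maketitle

The problem solved in this paper goes back to Powers' index theory for endomorphisms of factors (\cite{Pow}). Given a sequence $a=(a_j)_{j\geq 1}$ of zeros and ones, called a \emph{bitstream}, take self-adjoint unitaries $u_n$, for $n\geq 0$, such that
\[
u_mu_n=(-1)^{a_{n-m}}u_nu_m\qquad\text{for } m<n,
\]
and represent them using the trace that vanishes on all nontrivial ordered words. Unless the sequence $\dots,a_2,a_1,0,a_1,a_2,\dots$ is periodic, they generate the hyperfinite II$_1$ factor $R$ (\cite{Pr87}). The \emph{binary shift} $\alpha_a$ is the endomorphism of $R$ that sends $u_n$ to $u_{n+1}$. Powers proved that distinct bitstreams give nonconjugate shifts, and he raised the problem of classifying these shifts up to cocycle conjugacy.\footnote{The older papers call it outer conjugacy.} (Endomorphisms $\alpha$ and $\beta$ are \emph{cocycle conjugate}, in symbols $\alpha\sim\beta$, if $\Phi\beta\Phi^{-1}=\Ad c\circ\alpha$ for an isomorphism $\Phi$ and a unitary $c$.) For automorphisms of $R$ the corresponding problem was solved by Connes (\cite{Con}).

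The first invariant is the \emph{commutant index}, the least $k\in\{2,3,\dots,\infty\}$ for which $\alpha^k(R)'\cap R$ is nontrivial. For $\alpha_a$ it is finite exactly when $a$ is eventually periodic, so it is infinite with only countably many exceptions. Bures and Yin (\cite{BY90}) found a finer invariant, the derived shift, which distinguishes $2^{k-2}$ classes of finite commutant index $k$. Following joint work with Powers (\cite{PP}), Price proved that there is only one class when $k=2$ (\cite{Pr98}).

Two questions remained (see \cite{PrB}). Is $2^{k-2}$ the exact number of classes for every finite $k$? Do the shifts of infinite commutant index form one class, uncountably many, or something in between? The best result on the second question known to us is that every binary shift is cocycle conjugate to infinitely many other binary shifts (\cite{PrB}). We answer both.

\begin{THM}\label{T.1}
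\begin{enumerate}
\item For $2\leq k<\infty$, every binary shift of commutant index $k$ is cocycle conjugate to $\alpha_b$ for a unique bitstream of the form
\[
b=(b_1,\dots,b_{k-2},1,0,0,\dots).
\]
There are exactly $2^{k-2}$ cocycle conjugacy classes of such shifts.
\item All binary shifts of infinite commutant index are cocycle conjugate.
\end{enumerate}
\end{THM}

Our starting point is the method that Farah and Manhal used to construct nonseparable $\mathrm{C}^*$-algebras in \cite{FM}. They code the relations by a bicharacter and compute relative commutants in the underlying group. They then exhibit subalgebras that are not complemented, although on each finite set of generators the obstruction disappears once a generator is replaced by a suitable word. We use such local changes of generators to push any finite part of an algebra into an invariant subalgebra. A Rokhlin tower makes the changes almost invariant under the shift, and in the countable setting they can then be composed into a cocycle conjugacy.

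\section{Canonical commutation relations}\label{S.CCR}

In this section we fix the terminology. The facts collected here are standard; see \cite{Sla}, \cite{BY88}, and \cite[\S\S 1--3]{FM}. Throughout, $p$ is a prime, $\bbF=\bbZ/p\bbZ$, and $\lambda=\exp(2\pi i/p)$. Vector spaces over $\bbF$ are assumed to be countable.

\begin{definition}
A \emph{CCR algebra} over an $\bbF$-vector space $V$ is a von Neumann algebra $M$ with a faithful normal tracial state $\tau$, generated by unitaries $u_x$, for $x\in V$, which satisfy the following.
\begin{enumerate}[label=(CCR.\arabic*), leftmargin=5\parindent]
\item $u_0=1$ and $u_xu_y\in\bbT u_{x+y}$.
\item $\tau(u_x)=0$ if $x\neq 0$.
\end{enumerate}
\end{definition}

The $u_x$ form an orthonormal basis of $L^2(M,\tau)$, and each $u_x^p$ is a scalar. The commutators of the $u_x$ define a bicharacter, so there is an alternating bilinear form $B\colon V^2\to\bbF$ such that
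\begin{equation}\label{Eq.CCR}
u_xu_y=\lambda^{B(x,y)}u_yu_x.
\end{equation}
For a subspace $W\subseteq V$ let $M(W)$ be the von Neumann algebra generated by $\{u_x\vert x\in W\}$, and let $W^\perp=\{x\in V\vert B(x,y)=0\text{ for all }y\in W\}$.

\begin{lemma}\label{L.commutant}
For all subspaces $W$ and $Z$ of $V$ we have $M(W)\cap M(Z)=M(W\cap Z)$ and $M(W)'\cap M=M(W^\perp)$.
\end{lemma}

\begin{proof}
The trace-preserving conditional expectation onto $M(W)$ is the orthogonal projection onto the closed span of $\{u_x\vert x\in W\}$. Hence an element belongs to $M(W)$ exactly when its expansion is supported on $W$. This gives the first equality. The second follows because $\Ad u_x$ multiplies the coefficient of $u_y$ by $\lambda^{B(x,y)}$.
\end{proof}

In particular, if $V$ is infinite and $V^\perp=0$ then $M\cong R$.

\begin{lemma}\label{L.existence}
Suppose that $B$ is an alternating form on $V$ and $X$ is a basis of $V$. There is a CCR algebra over $V$ with form $B$ in which $u_\xi^p=1$ for all $\xi\in X$. Any two such algebras are isomorphic by a map that matches the $u_\xi$, for $\xi\in X$.
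\end{lemma}

\begin{proof}
Order $X$ linearly. Let $\beta$ be the bilinear form with $\beta(\xi,\eta)=B(\xi,\eta)$ if $\xi>\eta$ and $\beta(\xi,\eta)=0$ otherwise. On $\ell_2(V)$ let $u_x\delta_y=\lambda^{\beta(x,y)}\delta_{x+y}$, and let $\tau$ be the vector state of $\delta_0$. Uniqueness holds because the relations and (CCR.2) determine the trace of every word in the $u_\xi$.
\end{proof}

\begin{definition}
Suppose that $M$ is a CCR algebra over $V$ and $V^\perp=0$. A unital normal $^*$-endomorphism $\theta$ of $M$ is a \emph{CCR endomorphism of rank $d$}, where $1\leq d<\infty$, if there is an injective linear map $t\colon V\to V$ such that $\dim(V/tV)=d$ and $\theta(u_x)\in\bbT u_{tx}$ for all $x$.
\end{definition}

In this situation $\theta$ preserves $\tau$, $t$ preserves $B$, and $\theta^n(M(W))=M(t^nW)$. The Jones index of $\theta(M)$ in $M$ is $p^d$. We write
\[
D_n=(t^nV)^\perp.
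\]
This space embeds into the dual of $V/t^nV$ and is therefore finite-dimensional. By Lemma~\ref{L.commutant}, $\theta^n(M)'\cap M=M(D_n)$. Thus the commutant index of $\theta$ is the least $n$ such that $D_n\neq 0$, or $\infty$ if there is no such $n$.

\begin{example}\label{Ex.shift}
A \emph{stream} is a sequence $a=(a_j)_{j\geq 1}$ in $\bbF$. Put $a_0=0$ and $a_{-j}=-a_j$, and define an alternating form on $\Lambda=\bbF[t,t^{-1}]$ by
\[
B_a(t^i,t^j)=a_{j-i}.
\]
If $B_a$ is nondegenerate on $\bbF[t]$, then by Lemma~\ref{L.existence} the assignment $u_{t^n}\mapsto u_{t^{n+1}}$ defines a CCR endomorphism $\alpha_a$ of rank one. For $p=2$ these are the binary shifts. For other $p$ they were considered in \cite{Cho} and \cite{BY88}.
\end{example}

\begin{lemma}\label{L.cyclic}
Suppose that $\theta$ is a CCR endomorphism and $e_1,\dots,e_r\in V$ are linearly independent modulo $tV$. Then the vectors $t^ne_i$, for $n\geq 0$ and $i\leq r$, are linearly independent. If $W$ is their span, then $W\cap tV=tW$, and $\theta\rs M(W)$ is determined up to conjugacy by the scalars $B(t^me_i,t^ne_j)$.
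\end{lemma}

\begin{proof}
Given a nontrivial linear relation, cancel the least power of $t$ that occurs in it and reduce modulo $tV$. This contradicts the choice of the $e_i$. Reduction modulo $tV$ also gives $W\cap tV=tW$. Choose $v_i\in\bbT u_{e_i}$ with $v_i^p=1$. The unitaries $\theta^n(v_i)$ generate $M(W)$, and the last assertion follows from the uniqueness part of Lemma~\ref{L.existence}.
\end{proof}

\section{Changing the generators}\label{S.Change}

In this section and the next, $\theta$ is a CCR endomorphism of a CCR algebra $M$ over $V$. We isolate the invariant subspaces that have the same index and the same relative commutants as $V$.

\begin{definition}
A subspace $W\subseteq V$ such that $tW\subseteq W$ is \emph{full} if it satisfies the following.
\begin{enumerate}[label=(F.\arabic*), leftmargin=4\parindent]
\item\label{F.1} $V=W+tV$ and $W\cap tV=tW$.
\item\label{F.2} $W\cap(t^nW)^\perp=D_n$ for all $n\geq 0$.
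\end{enumerate}
\end{definition}

Since $t$ is injective, \ref{F.1} and induction give
\begin{equation}\label{Eq.full}
V=W+t^nV\quad\text{and}\quad W\cap t^nV=t^nW\quad\text{for all }n.
\end{equation}
A full subspace is not included in $tV$, so it is infinite-dimensional by Lemma~\ref{L.cyclic}.

The algebra $M(W)$ need not be complemented in $M$, in the sense that together with its relative commutant it need not generate $M$. Proposition~\ref{P.move} shows that it nevertheless absorbs every finite part of $M$. The change of generators in its proof is modelled on \cite[\S 4]{FM}, and we carry it out by transvections, as in the classical proof of Witt's theorem.

\begin{proposition}\label{P.move}
Suppose that $W$ is full, $n\geq 0$, and $F\subseteq V$ is a finite-dimensional subspace. There are a finite-dimensional subspace $Z\subseteq t^nV$ and a unitary $w\in M(Z)$ such that $w$ commutes with $M(F\cap W)$ and $w^*M(F)w\subseteq M(W)$.
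\end{proposition}

We first recall how a transvection is implemented.

\begin{lemma}\label{L.transvection}
For $z\in V$ and $\mu\in\bbF\setminus\{0\}$ there is a unitary $w\in M(\bbF z)$ such that
\[
w^*u_xw\in\bbT u_{x+\mu B(x,z)z}\quad\text{for all }x\in V.
\]
It commutes with $u_x$ whenever $B(x,z)=0$.
\end{lemma}

\begin{proof}
Choose $v\in\bbT u_z$ with $v^p=1$. Define a function $g$ on the $p$th roots of unity as follows. If $p$ is odd, let $g(\lambda^j)=\lambda^{\mu j^2/2}$, with the exponent computed in $\bbF$. If $p=2$, let $g(1)=1$ and $g(-1)=i$. In both cases, for every $s\in\bbF$ the function $\zeta\mapsto\overline{g(\zeta)}g(\lambda^s\zeta)$ is a constant multiple of $\zeta^{\mu s}$.

Let $w=g(v)$. With $s=B(x,z)$, \eqref{Eq.CCR} gives $w^*u_xw=g(v)^*g(\lambda^sv)u_x$. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.move}]
Call a unitary \emph{elementary} if it is a finite product of unitaries given by Lemma~\ref{L.transvection} with $z\in t^nV$. If $w$ is elementary and $y\in t^nV$, then $w^*u_yw\in\bbT u_{y'}$ for some $y'\in t^nV$.

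\begin{claim}\label{C.one}
If $E\subseteq W$ is a finite-dimensional subspace and $y\in t^nV$, then some elementary $w$ commutes with $M(E)$ and satisfies $w^*u_yw\in\bbT u_{y'}$ with $y'\in W$.
\end{claim}

\begin{proof}
We may assume that $y\notin W$. Let $Y=t^nV\cap E^\perp$. If $x\in Y^\perp$, then on $t^nV$ the functional $B(x,\cdot)$ vanishes on the common kernel of the functionals $B(e,\cdot)$, for $e\in E$. Since $E$ is finite-dimensional, it coincides there with one of them. Therefore
\begin{equation}\label{Eq.Y}
Y^\perp=E+D_n.
\end{equation}
This space is finite-dimensional, and by \ref{F.2} it is included in $W$. In particular $y\notin Y^\perp$.

The functionals $B(\cdot,y')\rs E$, for $y'\in t^nW$, are exactly the functionals on $E$ that vanish on $E\cap(t^nW)^\perp$. By \ref{F.2} the latter space is $E\cap D_n$, and $B(\cdot,y)$ vanishes on it. Hence there is $y'\in t^nW$ such that $y'-y\in Y$. We are free to add to $y'$ any element of the infinite space $t^nW\cap E^\perp$. By \eqref{Eq.Y} we can therefore arrange that $y'\notin Y^\perp$.

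If $B(y,y')\neq 0$, apply Lemma~\ref{L.transvection} to $z=y'-y$ and $\mu=B(y,y')^{-1}$. The transvection sends $y$ to $y'$. Since $z\in Y$, the unitary is elementary and commutes with $M(E)$.

Now suppose that $B(y,y')=0$. A vector space is not the union of two proper subspaces, so some $z\in Y$ satisfies both $B(y,z)\neq 0$ and $B(z,y')\neq 0$. Let $y''=y+z$. Then $B(y,y'')\neq 0$ and $B(y'',y')\neq 0$, while $y''-y$ and $y'-y''$ belong to $Y$. Two applications of the previous paragraph move $y$ to $y''$ and then to $y'$.
\end{proof}

By \eqref{Eq.full} there are a finite-dimensional $E$ with $F\cap W\subseteq E\subseteq W$ and vectors $y_1,\dots,y_m$ in $t^nV$ such that $F\subseteq E+\spn\{y_1,\dots,y_m\}$. Suppose that an elementary $w$ commutes with $M(E)$ and satisfies $w^*u_{y_i}w\in\bbT u_{y_i'}$, with $y_i'\in W$, for all $i<l$. We have $w^*u_{y_l}w\in\bbT u_y$ for some $y\in t^nV$. Apply Claim~\ref{C.one} to $y$ and $E+\spn\{y_i'\vert i<l\}$ to obtain $w'$. Then $ww'$ has the same properties for all $i\leq l$. Starting from $w=1$, we reach the required unitary in $m$ steps.
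\end{proof}

\section{Restriction to a full subspace}\label{S.Restriction}

Both parts of Theorem~\ref{T.1} will be deduced from the following.

\begin{theorem}\label{T.restriction}
If $W$ is full, then $\theta\sim\theta\rs M(W)$.
\end{theorem}

The proof takes three lemmas. The unitaries of Proposition~\ref{P.move} may be far from $\theta$-invariant. We correct this by spreading them along a Rokhlin tower, a device that comes from \cite{Con}. The tower has to lie in $M(W)$ and commute with a prescribed finite part of $M$, and we build it from independent random variables.

\begin{lemma}\label{L.independent}
Suppose that $W$ is full, $F\subseteq V$ is a finite-dimensional subspace, and $L\geq 1$. There is a unitary $v\in M(W)$ such that $v,\theta(v),\dots,\theta^L(v)$ commute with one another and with $M(F)$, and with respect to $\tau$ they are independent and uniformly distributed on the $p$th roots of unity.
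\end{lemma}

\begin{proof}
Fix $e\in W\setminus tV$. By Lemma~\ref{L.cyclic}, $\bbF[t]e$ is a free $\bbF[t]$-module. Let $g$ range over a subspace of $\bbF[t]e$ of finite dimension greater than $(L+1)\dim F+2L$, and consider the equations
\[
B(t^ig,x)=0\quad(0\leq i\leq L),\qquad B(g,t^ig)=0\quad(1\leq i\leq L),
\]
where $x$ ranges over a basis of $F$. They are homogeneous of degrees one and two.

Chevalley's theorem (\cite{Che}) states that polynomials without constant terms over a finite field have a nonzero common zero if the number of variables exceeds the sum of their degrees. So there is a solution $g\neq 0$. Choose $v\in\bbT u_g$ with $v^p=1$. The equations give the required commutation. The vectors $t^ig$ are linearly independent, hence $\tau(\prod_{i\leq L}\theta^i(v)^{r_i})=0$ unless $p$ divides every $r_i$. These are the moments of independent uniform variables.
\end{proof}

We write $\dist_2$ for the distance in the norm $\|y\|_2=\tau(y^*y)^{1/2}$.

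\begin{lemma}\label{L.invariant}
Suppose that $W$ is full, $F\subseteq V$ is a finite-dimensional subspace, and $\e>0$. Some unitary $w\in M$ has the following properties.
\begin{enumerate}
\item\label{1.inv} It commutes with $M(F\cap W)$.
\item\label{2.inv} $\dist_2(w^*yw,M(W))\leq\e\|y\|$ for all $y\in M(F)$.
\item\label{3.inv} $\|\theta(w)-w\|_2\leq\e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $m\geq 1$ such that $p^{-m}<\e^2/8$. Let $\omega_i$, for $i\geq 0$, be independent random variables uniformly distributed on the $p$th roots of unity, and let
\[
T=\min\{j\geq 0\vert \omega_j=\omega_{j+1}=\dots=\omega_{j+m-1}=1\}.
\]
Then $T$ is almost surely finite. Fix $n\geq 2$ such that the event $T\geq n$ has probability less than $\e^2/8$.

Apply Proposition~\ref{P.move} to $n$ and $F+tF+\dots+t^nF$. The resulting unitary has the form $\theta^n(w_0)$, where $w_0$ is a unitary in $M(Z_0)$ for a finite-dimensional $Z_0\subseteq V$. Let $w_j=\theta^j(w_0)$.

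\begin{claim}\label{C.translates}
For $0\leq j\leq n$, $w_j$ commutes with $M(F\cap W)$ and $w_j^*M(F)w_j\subseteq M(W)$.
\end{claim}

\begin{proof}
For $x\in F$ we have
\[
\theta^{n-j}(w_j^*u_xw_j)=w_n^*\theta^{n-j}(u_x)w_n.
\]
The left-hand side belongs to $M(t^{n-j}V)$ and the right-hand side belongs to $M(W)$. By Lemma~\ref{L.commutant} and \eqref{Eq.full}, the intersection of these algebras is $\theta^{n-j}(M(W))$. If $x\in F\cap W$, then the right-hand side equals $\theta^{n-j}(u_x)$. Since $\theta$ is injective, both assertions follow.
\end{proof}

Apply Lemma~\ref{L.independent} to $L=n+m$ and $F+Z_0+tZ_0+\dots+t^nZ_0$ to obtain $v$, and identify $\omega_i$ with $\theta^i(v)$ for $i\leq L$. For $j<n$ the event $T=j$ depends only on $\omega_0,\dots,\omega_{j+m-1}$, so it defines a projection $P_j\in M(W)$. Let $P_\infty=1-\sum_{j<n}P_j$. These projections commute with $M(F)$ and with $w_0,\dots,w_n$. Both $\tau(P_0)$ and $\tau(P_\infty)$ are less than $\e^2/8$. Define a unitary
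\[
\textstyle w=P_\infty+\sum_{j<n}P_jw_j.
\]
Claim~\ref{C.translates} gives \eqref{1.inv}. It also gives \eqref{2.inv}, because for $y\in M(F)$ we have
\[
\textstyle w^*yw-P_\infty y=\sum_{j<n}P_jw_j^*yw_j\in M(W).
\]

The projection $\theta(P_j)$ is the event that the value of $T$ computed from $\omega_1,\omega_2,\dots$ is $j$. Therefore $P_j\leq\theta(P_{j-1})$ for $1\leq j<n$. For these $j$,
\[
P_j\theta(w)=P_j\theta(w_{j-1})=P_jw_j=P_jw.
\]
Thus $\theta(w)-w=(P_0+P_\infty)(\theta(w)-w)$, and $\|\theta(w)-w\|_2\leq 2\tau(P_0+P_\infty)^{1/2}\leq\e$.
\end{proof}

The next lemma is the usual one-sided approximate intertwining (\cite[Proposition~2.3.5]{Ror}; see \cite{Sza} for group actions), adapted to semigroups and the trace norm. The case $S=[0,\infty)$ is used only in \S\ref{S.Concluding}.

\begin{lemma}\label{L.intertwining}
Let $N\subseteq M$ be tracial von Neumann algebras with separable preduals, and let $S$ be $\bbN$ or $[0,\infty)$. Let $\theta_s$, for $s\in S$, be a pointwise $\|\cdot\|_2$-continuous semigroup of trace-preserving unital $^*$-endomorphisms of $M$ which leave $N$ invariant. Suppose that there are unitaries $w_l\in M$ with the following properties as $l\to\infty$.
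\begin{enumerate}
\item $\|w_lx-xw_l\|_2\to 0$ for all $x\in N$.
\item $\dist_2(w_l^*yw_l,N)\to 0$ for all $y\in M$.
\item $\|\theta_s(w_l)-w_l\|_2\to 0$ uniformly for $s$ in bounded sets.
\end{enumerate}
Then there are an isomorphism $\Phi\colon N\to M$ and a $\|\cdot\|_2$-continuous family of unitaries $c_s\in M$ such that $c_{s+r}=c_s\theta_s(c_r)$ and $\Phi\theta_s\Phi^{-1}=\Ad c_s\circ\theta_s$.
\end{lemma}

\begin{proof}
Let $E_N$ be the trace-preserving conditional expectation onto $N$. Fix $\|\cdot\|_2$-dense sequences $(x_i)$ and $(y_i)$ in the unit balls of $N$ and $M$. We recursively choose $v_1,v_2,\dots$ among the $w_l$, writing $U_k=v_1\cdots v_k$ and $z_{i,k}=E_N(U_k^*y_iU_k)$, so that the following conditions hold.
\begin{enumerate}
\item[(a)] $\|v_kx-xv_k\|_2<2^{-k}$ for $x\in\{x_i\vert i\leq k\}\cup\{z_{i,j}\vert i\leq j<k\}$.
\item[(b)] $\|U_k^*y_iU_k-z_{i,k}\|_2<2^{-k}$ for $i\leq k$.
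\item[(c)] $\|\theta_s(v_k)-v_k\|_2<2^{-k}$ for $s\leq k$.
\end{enumerate}
Condition (b) is obtained by applying (2) to the elements $U_{k-1}^*y_iU_{k-1}$.

By (a), the limit $\Phi(x)=\lim_kU_kxU_k^*$ exists in $\|\cdot\|_2$ for every $x_i$, and hence for every $x\in N$. The map $\Phi$ is a trace-preserving unital $^*$-homomorphism. It is therefore injective, and its range is a von Neumann subalgebra of $M$. By (a) and (b), $\|\Phi(z_{i,k})-y_i\|_2\leq 2^{1-k}$ for $i\leq k$. So $\Phi$ is surjective.

By (c), the unitaries $U_k\theta_s(U_k^*)$ converge in $\|\cdot\|_2$, uniformly for $s$ in bounded sets. Their limits $c_s$ form a continuous family of unitaries, and the cocycle identity passes to the limit. Finally, for $x\in N$,
\[
U_k\theta_s(x)U_k^*=\Ad(U_k\theta_s(U_k^*))\bigl(\theta_s(U_kxU_k^*)\bigr).
\]
Letting $k\to\infty$ gives $\Phi(\theta_s(x))=c_s\theta_s(\Phi(x))c_s^*$.
\end{proof}

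\begin{proof}[Proof of Theorem~\ref{T.restriction}]
Write $V$ as an increasing union of finite-dimensional subspaces $F_l$, and let $w_l$ be given by Lemma~\ref{L.invariant} for $F_l$ and $\e=1/l$. The conditional expectations onto $M(F_l)$ converge to the identity pointwise in $\|\cdot\|_2$, and they send $M(W)$ into $M(F_l\cap W)$. Hence (1) and (2) of Lemma~\ref{L.intertwining} hold for $N=M(W)$. Condition (3) holds for $\theta_s=\theta^s$ because $\|\theta^s(w_l)-w_l\|_2\leq s/l$.
\end{proof}

\section{Uniqueness}\label{S.Uniqueness}

In this section we treat the infinite commutant index. The case $p=2$ and $d=1$ of the following is Theorem~\ref{T.1}~(2).

\begin{theorem}\label{T.infinite}
Any two CCR endomorphisms over $\bbF$ of the same rank $d$ and of infinite commutant index are cocycle conjugate.
\end{theorem}

\begin{proof}
Let $f_1,\dots,f_d$ be the standard basis of the module $\Lambda^d$. For a stream $b$, let $B_b^d$ be the orthogonal sum of $d$ copies of the form $B_b$ from Example~\ref{Ex.shift}. Given a bilinear form $A$ on $\Lambda^d$, say that $b$ is \emph{generic for $A$} if there are no $x\in\Lambda^d\setminus\{0\}$ and $n\geq 0$ such that
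\begin{equation}\label{Eq.generic}
B_b^d(x,t^jf_i)=A(x,t^jf_i)\quad\text{for all }j\geq n\text{ and }i\leq d.
\end{equation}

\begin{claim}\label{C.generic}
All but countably many streams are generic for $A$.
\end{claim}

\begin{proof}
Fix $x\neq 0$ and $n$. Some coordinate of $x$, say the $i$th, has the form $\sum_{r=r_0}^{r_1}\gamma_rt^r$ with $\gamma_{r_0}\neq 0$. Then \eqref{Eq.generic} implies $\sum_r\gamma_rb_{j-r}=A(x,t^jf_i)$ for $j\geq n$. For all large $j$ this determines $b_{j-r_0}$ from the earlier terms of $b$. So only finitely many streams satisfy \eqref{Eq.generic}. There are countably many pairs $(x,n)$.
\end{proof}

Let $\theta$ be a CCR endomorphism of rank $d$ and infinite commutant index, acting on a CCR algebra $M$ over $V$. Choose $e_1,\dots,e_d\in V$ which form a basis modulo $tV$. Let $A$ be the $t$-invariant alternating form on $\Lambda^d$ determined by
\[
A(t^mf_i,t^nf_j)=B(t^me_i,t^ne_j)\quad\text{for }m,n\geq 0.
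\]
Suppose that $b$ is generic both for $A$ and for the zero form. Then $B_b$ is nondegenerate on $\bbF[t]$, so $\alpha_b$ is defined. We will prove that
\begin{equation}\label{Eq.model}
\theta\sim\alpha_b^{\otimes d}.
\end{equation}
By Claim~\ref{C.generic}, one stream $b$ serves for any two endomorphisms as in the theorem, so this will complete the proof.

Let $U$ be $\Lambda^d$ with the form $B_b^d-A$. This form is nondegenerate because $b$ is generic for $A$. By Lemma~\ref{L.existence} there is a CCR algebra $M_U$ over $U$ with an automorphism $\sigma$ that sends $u_{t^nf_i}$ to $u_{t^{n+1}f_i}$ for all $n\in\bbZ$. The algebra $\tilde M=M\mathbin{\bar\otimes}M_U$ is a CCR algebra over the orthogonal sum $\tilde V=V\oplus U$. We have
\[
t^n\tilde V=t^nV\oplus U\quad\text{and}\quad(t^n\tilde V)^\perp=0\quad\text{for all }n.
\]
Therefore $\tilde\theta=\theta\otimes\sigma$ is a CCR endomorphism of rank $d$. We exhibit two full subspaces of $\tilde V$.

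The first is $V$. It satisfies \ref{F.1} because $tU=U$, and it satisfies \ref{F.2} because $\theta$ has infinite commutant index. By Theorem~\ref{T.restriction}, $\tilde\theta\sim\theta$.

The second is
\[
W=\spn\{t^n(e_i+f_i)\vert n\geq 0,\ i\leq d\}.
\]
The vectors $e_i+f_i$ form a basis of $\tilde V$ modulo $t\tilde V$, so Lemma~\ref{L.cyclic} gives \ref{F.1} and identifies $W$ with $\bbF[t]^d$. Under this identification the form on $W$ is $A+(B_b^d-A)=B_b^d$. Since $b$ is generic for the zero form, $W\cap(t^nW)^\perp=0$ for all $n$, and this is \ref{F.2}. By Lemma~\ref{L.cyclic}, $\tilde\theta\rs\tilde M(W)$ is conjugate to $\alpha_b^{\otimes d}$. Theorem~\ref{T.restriction} now gives $\tilde\theta\sim\alpha_b^{\otimes d}$, and \eqref{Eq.model} follows.
\end{proof}

\section{Classification}\label{S.Classification}

In this section $\theta$ is a CCR endomorphism of rank one and finite commutant index $k$. The quotient $D_{n+1}/D_n$ embeds into the dual of $t^nV/t^{n+1}V$, hence
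\begin{equation}\label{Eq.growth}
\dim D_{n+1}\leq\dim D_n+1.
\end{equation}
In particular $D_k=\bbF q$ for some $q\neq 0$. We have $q\notin tV$, since $q=tq'$ would imply $q'\in D_{k-1}=0$.

The following describes the derived shift of Bures and Yin (\cite{BY90}).

\begin{definition}
The \emph{derived stream} of $\theta$ is $b_j=B(q,t^jq)$, for $j\geq 1$.
\end{definition}

Replacing $q$ with $rq$ multiplies $b$ by $r^2$. So the derived stream is defined up to a nonzero square in $\bbF$, and it is unique if $p=2$. Since $q\in D_k\setminus D_{k-1}$ and $t^{k-1}V=\bbF t^{k-1}q+t^kV$, we have
\begin{equation}\label{Eq.b}
b_{k-1}\neq 0\quad\text{and}\quad b_j=0\text{ for all }j\geq k.
\end{equation}
As $b_0=B(q,q)=0$, this also shows that $k\geq 2$.

\begin{lemma}\label{L.derived}
The subspace $W=\bbF[t]q$ is full.
\end{lemma}

\begin{proof}
Condition \ref{F.1} follows from $q\notin tV$ and Lemma~\ref{L.cyclic}. For $n\geq k$ the space $D_n$ contains the independent vectors $q,tq,\dots,t^{n-k}q$, and by \eqref{Eq.growth} they span it. For $n<k$ we have $D_n=0$. Thus $D_n\subseteq W\cap(t^nW)^\perp$ for all $n$.

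For the converse inclusion let $x=\sum_{i\leq m}\gamma_it^iq$, with $\gamma_m\neq 0$. Then $x\in D_{m+k}$, and \eqref{Eq.b} gives
\begin{equation}\label{Eq.leading}
B(x,t^{m+k-1}q)=\gamma_mb_{k-1}\neq 0.
\end{equation}
So if $x\in(t^nW)^\perp$ then $n\geq m+k$, and $x\in D_n$.
\end{proof}

The invariance of the derived shift, which is the `only if' part of the next theorem, is due to Bures and Yin. We include the short proof.

\begin{theorem}\label{T.finite}
A CCR endomorphism of rank one and finite commutant index is cocycle conjugate to $\alpha_b$, where $b$ is its derived stream. Two such endomorphisms are cocycle conjugate if and only if their derived streams agree up to multiplication by a nonzero square. For every $k\geq 2$, the number of classes of commutant index $k$ is $2^{k-2}$ if $p=2$ and $2p^{k-2}$ if $p$ is odd.
\end{theorem}

\begin{proof}
By Lemma~\ref{L.derived} and Theorem~\ref{T.restriction}, $\theta\sim\theta\rs M(\bbF[t]q)$. By Lemma~\ref{L.cyclic} this restriction is conjugate to $\alpha_b$. Since $q$ may be rescaled, this proves the first assertion and the `if' part of the second.

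Now suppose that $\theta'\sim\theta$, and let $q'$ and $b'$ be associated with $\theta'$. After applying an isomorphism we may assume that $\theta'=\Ad c\circ\theta$ on $M$. Let $c_n=c\,\theta(c)\cdots\theta^{n-1}(c)$. Then $(\theta')^n=\Ad c_n\circ\theta^n$, so $\theta'$ also has commutant index $k$. Let $v=u_q$, and let $v'$ be the canonical unitary of $\theta'$ that corresponds to $q'$. The unitary $y=c_k^*v'c_k$ commutes with $\theta^k(M)$, and therefore
\[
\textstyle y=\sum_{r=0}^{p-1}\gamma_rv^r
\]
for some complex numbers $\gamma_r$.

Fix $j\geq 1$. From $c_{j+k}=c_k\theta^k(c_j)=c_j\theta^j(c_k)$ we obtain
\[
v'=c_{j+k}\,y\,c_{j+k}^*\quad\text{and}\quad(\theta')^j(v')=c_{j+k}\,\theta^j(y)\,c_{j+k}^*.
\]
Hence $y\theta^j(y)=\lambda^{b_j'}\theta^j(y)y$. The products $\theta^j(v)^sv^r$, for $0\leq r,s<p$, are linearly independent. Comparing their coefficients gives
\[
\gamma_r\gamma_s(\lambda^{rsb_j}-\lambda^{b_j'})=0.
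\]
Fix $r$ with $\gamma_r\neq 0$ and take $s=r$. Then $b_j'=r^2b_j$ for all $j$, and $r\neq 0$ because $b'_{k-1}\neq 0$.

It remains to count the classes. If $k\geq 2$ and $b$ is any stream that satisfies \eqref{Eq.b}, then the computation \eqref{Eq.leading} applies to $B_b$ on $\bbF[t]$, with $q=1$. It shows that $B_b$ is nondegenerate and that $\alpha_b$ has commutant index $k$ and derived stream $b$. There are $(p-1)p^{k-2}$ such streams. The group of nonzero squares acts freely on them, and its order is $1$ if $p=2$ and $(p-1)/2$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.1}]
Binary shifts are CCR endomorphisms of rank one with $p=2$. Part (1) follows from Theorem~\ref{T.finite}, since each class counted there contains a binary shift $\alpha_b$. Part (2) follows from Theorem~\ref{T.infinite}.
\end{proof}

\section{Concluding remarks}\label{S.Concluding}

We never assumed that $V$ is finitely generated over $\bbF[t]$ or that $\bigcap_nt^nV=0$. Thus for $p=2$ every CCR endomorphism of Jones index $2$ is cocycle conjugate to a binary shift. Theorem~\ref{T.infinite} also shows that a binary shift $\alpha$ of infinite commutant index satisfies $\alpha^d\sim\alpha^{\otimes d}$ for all $d\geq 1$.

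There are general theorems that classify amenable subfactors and actions of amenable tensor categories (\cite{Popa}, \cite{Tom}). They may offer another route to Theorem~\ref{T.1}, once the category generated by each shift has been computed. We did not use them.

Lemma~\ref{L.intertwining} has a consequence in continuous time as well. Let $K$ be a nonzero separable real Hilbert space and let $H=L^2([0,\infty),K)$. Present $R$ as the tracial von Neumann algebra generated by self-adjoint operators $\psi(f)$, depending linearly on $f\in H$, such that $\psi(f)\psi(g)+\psi(g)\psi(f)=2\langle f,g\rangle$. Right translation on $H$ induces the \emph{Clifford flow} $(\theta_s)_{s\geq 0}$ of rank $\dim K$. Its restriction to the subfactor $N$ generated by the even products is the \emph{even Clifford flow} (see \cite{Pow} and \cite{MS}).

\begin{proposition}
The Clifford flow and the even Clifford flow of the same rank are cocycle conjugate.
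\end{proposition}

\begin{proof}
Fix a unit vector $\kappa\in K$. Let $g_l=l^{-1/2}1_{[0,l]}\kappa$ and $w_l=(1+i\psi(g_l))/\sqrt 2$. Since $g_l\to 0$ weakly, $\psi(g_l)$ asymptotically commutes with every even product of the generators and asymptotically anticommutes with every odd one. For an odd product $y$ this gives $\|w_l^*yw_l-iy\psi(g_l)\|\to 0$, and $y\psi(g_l)\in N$. By linearity and density, (1) and (2) of Lemma~\ref{L.intertwining} hold. Condition (3) holds because $\|\theta_s(w_l)-w_l\|=(s/l)^{1/2}$ for $s\leq l$.
\end{proof}

Our arguments leave the following open.

\begin{question}\label{Q.main}
\begin{enumerate}
\item\label{1.Q} What is a complete cocycle conjugacy invariant for CCR endomorphisms of rank $d\geq 2$ and finite commutant index?
\item\label{2.Q} What is the classification when $\bbF$ is replaced by $\bbZ/p^m\bbZ$?
\item\label{3.Q} Does Theorem~\ref{T.1} remain true for the restrictions of binary shifts to the $\mathrm{C}^*$-algebras generated by the $u_n$?
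\end{enumerate}
\end{question}

In \eqref{1.Q} Theorem~\ref{T.restriction} is still available, but $\bigcup_nD_n$ need not be full. In \eqref{2.Q} the first step that uses a field in an essential way is Claim~\ref{C.one}. As for \eqref{3.Q}, Proposition~\ref{P.move} is purely algebraic, while the estimates in Lemma~\ref{L.invariant} hold only in the trace norm.

\end{document}
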